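\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\def\C{\mathbb C}\def\R{\mathbb R}\def\D{\mathbb D}
\def\T{\mathbb T}\def\HH{\mathbb H}
\def\cR{\mathcal R}\def\cG{\mathcal G}\def\cQ{\mathcal Q}
\def\cD{\mathcal D}\def\cC{\mathcal C}
\def\Plog{\mathcal P_{\log}}

\title[Pick functions and convex mappings]{Pick functions, convex mappings and
universally prestarlike functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cQ$ be the set of zero-free holomorphic functions on the upper half-plane
whose logarithmic derivative is a Pick function. We prove that for every
$\varphi\in\cQ$ the series $\sum_{n\ge1}\varphi(in)z^n$ maps the unit disk
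one-to-one onto a convex domain. There is an analogue for prestarlike functions
of each order, and a converse. Lewis's theorem on polylogarithms is the case
$\varphi(z)=z^{-s}$.

The proof rests on a description of all one-parameter Hadamard semigroups of
prestarlike and of universally prestarlike functions. On the real line the same
method shows that the Cauchy transforms of a convolution semigroup lie in $\cQ$
exactly when the semigroup is self-decomposable. Finally we answer a question of
Ruscheweyh by finding all complex $a,b,c$ for which $z\,{}_2F_1(a,b;c;z)$ is
universally convex or, more generally, universally prestarlike of a given order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prestarlike and universally prestarlike functions}

We write $\D$ for the unit disk, $\T$ for its boundary, $\HH$ for the upper
half-plane, and $\Lambda:=\C\setminus[1,+\infty)$. All measures are
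non-negative. Throughout,
\[
\alpha<1,\qquad \theta:=2-2\alpha>0 .
\]
To a power series $f(z)=\sum_{n\ge0}m_nz^{n+1}$ with $m_0=1$ we attach
\[
G_f(z):=\sum_{n\ge0}\frac{(\theta)_n}{n!}\,m_nz^n ,
\]
and we ask whether
\begin{equation}\label{rep}
G_f(z)=\exp\int_E\log\frac1{1-\zeta z}\,d\tau(\zeta)
\quad\text{for a measure $\tau$ with }\tau(E)=\theta .
\end{equation}
For $E=\T$ this condition describes the class $\cR_\alpha$ of \emph{prestarlike}
functions of order $\alpha$, see \cite{Rbook}. In particular $\cR_0$ consists of
the normalized univalent maps of $\D$ onto convex domains.

For $E=[0,1]$ it describes, by a theorem of St.~Ruscheweyh, L.~Salinas and
T.~Sugawa \cite[Th.~1.1]{RSS}, the class $\cR^u_\alpha$ of \emph{universally
prestarlike} functions of order $\alpha$. The members of $\cR^u_0$ are the
\emph{universally convex} functions, which map each disk or half-plane in
$\Lambda$ one-to-one onto a convex domain. The members of $\cR^u_{1/2}$ are the
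\emph{universally starlike} functions.

Since $E$ is compact, all these classes are closed under coefficientwise limits.
We shall use two further known facts.

\begin{theoremA}
{\bf 1.} The classes $\cR_\alpha$ {\rm(\cite{RSh}, \cite[Ch.~2]{Rbook})} and
$\cR_\alpha^u$ {\rm(\cite{RS})} are closed under the Hadamard product, that is,
under termwise multiplication of coefficients.

{\bf 2.} If $f\in\cR^u_\alpha$, then $(m_n)$ is the moment sequence of a
probability measure on $[0,1]$ {\rm(\cite{RSS}; this is also the Markov--Krein
identity, see \cite{LR})}.
\end{theoremA}

The assertion about $\cR_0$ is the former P\'olya--Schoenberg conjecture.

\subsection{Logarithmic derivatives in the Pick class}

A Pick function is a holomorphic function on $\HH$ with non-negative imaginary
part. A.~Bakan, St.~Ruscheweyh and L.~Salinas \cite{BRS} studied the class
$\Plog$ of Pick functions $\varphi$ such that $\varphi'/\varphi$ is also a Pick
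function. They showed that a non-zero Pick function lies in $\Plog$ exactly when
its boundary argument is non-decreasing \cite[Th.~2.6]{BRS}. They deduced that
$z\varphi(z)$ is universally starlike exactly when $\varphi\in\Plog$ is
holomorphic in $\Lambda$ and $\varphi(0)=1$ \cite[Cor.~2.3]{BRS}.

We work with the larger class
\[
\cQ:=\{\varphi \text{ holomorphic and zero-free in }\HH \mid
\IM(\varphi'/\varphi)\ge0\},
\]
which contains all positive powers of the functions in $\Plog$. The defining
inequality says that $|\varphi(x+iy)|$ is non-increasing in $y$.

\subsection{The problem of explicit examples}

Condition \eqref{rep} is non-linear in the coefficients and is hard to check for
a given series. Ruscheweyh \cite{Rtalk} raised the problem of finding explicit
universally convex functions, and he singled out two families.

The first consists of the polylogarithms $Li_s(z)=\sum_{n\ge1}n^{-s}z^n$, $s>0$.
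J.~L.~Lewis \cite{L} proved in 1983 that they are convex in $\D$. They are
universally starlike, and universally convex for $s\ge1$, by \cite{BRS15}.
A related result of Ruscheweyh \cite{R75} is that $\sum_{n\ge1}z^n/(n+\gamma)$ is
convex in $\D$ for $\RE\gamma\ge0$. By Theorem~A the same then holds when the
coefficients are products of \emph{integer} powers of such factors, or limits of
these products.

Our main result is that the theorems of Lewis and Ruscheweyh are instances of one
property of the class $\cQ$:
\begin{center}
\emph{if $\varphi\in\cQ$, then $\sum_{n\ge1}\varphi(in)z^n$ is convex and
univalent in $\D$.}
\end{center}
This is a counterpart, for conformal maps, of Laguerre's theorem that entire
functions of a suitable class interpolate multipliers of real-rooted polynomials.
To prove it we first determine all one-parameter semigroups in $\cR_\alpha$ and
$\cR^u_\alpha$. We also determine the convolution semigroups on $\R$ whose Cauchy
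transforms lie in $\Plog$.

The second family consists of the functions $z\,{}_2F_1(a,b;c;z)$. Sufficient
conditions for their universal convexity were given in \cite{RSS} for $b=1$, and
by T.~Sugawa, L.-M.~Wang and C.~Wu \cite{SWW} for further parameters. The
universally starlike ones were determined by Sugawa and Wang
\cite[Th.~5.2]{SW}. We give necessary and sufficient conditions for every order
$\alpha<1$.

\section{Main Results}

\subsection{Hadamard semigroups}

For a complex sequence $(\psi_n)_{n\ge0}$ with $\psi_0=0$ define the formal series
\begin{equation}\label{defH}
f_s(z):=\sum_{n\ge0}e^{-s\psi_n}z^{n+1},\qquad
H(z):=(1-z)^\theta\sum_{n\ge0}\frac{(\theta)_n}{n!}\,\psi_nz^n
=:\sum_{n\ge1}\frac{\lambda_n}{n}\,z^n .
\end{equation}
Note that $H$ depends linearly on $(\psi_n)$.

\begin{theorem}\label{th1}
{\bf 1.} We have $f_s\in\cR_\alpha$ for all $s>0$ if and only if $H$ converges in
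$\D$ and
\begin{equation}\label{gen}
\RE\big[(1-z)^2H'(z)\big]\ge0,\qquad z\in\D .
\end{equation}

{\bf 2.} We have $f_s\in\cR^u_\alpha$ for all $s>0$ if and only if there is a
finite measure $\omega$ on $[0,1]$ such that
\begin{equation}\label{genu}
(1-z)H'(z)=\int_{[0,1]}\frac{d\omega(t)}{1-tz}\,.
\end{equation}
\end{theorem}

Condition \eqref{genu} says that $(\lambda_{n+1}-\lambda_n)_{n\ge0}$, where
$\lambda_0:=0$, is completely monotone. Take for instance $\alpha=1/2$ and
$\psi_n=\log(n+1)$. Then $\lambda_n=n\log(1+1/n)$ and
\[
\lambda_{n+1}-\lambda_n=\int_0^1\frac{t\,dt}{(n+t)(n+1+t)}\,.
\]
This recovers the universal starlikeness of the polylogarithms \cite{BRS15}.

\subsection{The class $\cQ$ and convex mappings}

The following theorem is the central result of the paper.

\begin{theorem}\label{th2}
Let $\alpha<1$, and let $\varphi$ be holomorphic and zero-free in $\HH$.

{\bf 1.} If $\varphi\in\cQ$, then
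\begin{equation}\label{interp}
\sum_{n\ge1}\frac{\varphi\big(i(n-\alpha)\big)}{\varphi\big(i(1-\alpha)\big)}\,z^n
\in\cR_\alpha .
\end{equation}

{\bf 2.} The function $\varphi$ belongs to $\cQ$ if and only if \eqref{interp}
holds with $\varphi$ replaced by $\varphi(w+h\,\cdot\,)$ for all $w\in\HH$ and
$h>0$.
\end{theorem}

The Hadamard product with a convex map preserves the classes of convex, starlike
and close-to-convex functions \cite{RSh}. Hence, for every $\varphi\in\cQ$, so
does the operator
\[
\sum_{n\ge1}a_nz^n\longmapsto\sum_{n\ge1}\frac{\varphi(in)}{\varphi(i)}\,a_nz^n .
\]

\begin{corollary}\label{cor1}
{\bf 1.} For $s>0$, $\RE\gamma\ge0$ and $0<\beta\le2$ the series
\[
\sum_{n\ge1}\frac{z^n}{(n+\gamma)^s}\,,\qquad \sum_{n\ge1}e^{-sn^\beta}z^n
\]
are convex and univalent in $\D$.

{\bf 2.} If $-1<\RE\gamma<0$, the first series fails to be convex and univalent
for some $s>0$.
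\end{corollary}

For the first series, $\gamma=0$ gives the theorem of Lewis and $s=1$ that of
Ruscheweyh. Neither is used in the proof.

\subsection{Convolution semigroups on the real line}

Let $\cD_\theta$ be the set of probability measures $\mu$ on $\R$ such that
\[
C_\mu(z):=\int_\R\frac{d\mu(x)}{(x-z)^\theta},\qquad z\in\HH,
\]
belongs to $\cQ$. For $\theta=1$ this means that the Cauchy transform of $\mu$
lies in $\Plog$. These measures also occur as laws of means of Dirichlet
processes \cite{LR,M} and, for $\theta=1$, in monotone probability \cite{FHS}.

For real $r\ne0$ let $\nu_r$ be the measure with density
$|x|^{-1}(1-x/r)^{\theta-1}$ on the interval between $0$ and $r$.

\begin{theorem}\label{th3}
Let $\mu_s$, $s>0$, be the convolution powers of an infinitely divisible law with
L\'evy measure $\nu$. Then $\mu_s\in\cD_\theta$ for all $s>0$ if and only if
\begin{equation}\label{levy}
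\nu=\int_{\R\setminus\{0\}}\nu_r\,d\rho(r)
\end{equation}
for some measure $\rho$. In particular, the Cauchy transforms of all $\mu_s$ lie
in $\Plog$ if and only if $\mu_1$ is self-decomposable.
\end{theorem}

L\'evy measures of the form \eqref{levy} are known from the extended Thorin
classes, see \cite{Gr}. In \cite[Th.~2.7]{BRS} the boundary imaginary parts $v$
of functions in $\Plog$ are described by the inequality
\[
\widetilde v(x_1)v(x_2)\ge\widetilde v(x_2)v(x_1)
\quad\text{for almost all }x_1<x_2,
\qquad \widetilde v(x):=\frac1\pi\,{\rm p.v.}\!\int_\R\frac{v(t)\,dt}{t-x},
\]
and log-concave functions are given there as examples. By Theorem~\ref{th3} the
inequality holds for every self-decomposable density, and so for every stable
density.

\subsection{Hypergeometric functions}

Let $\cG_\theta$ be the set of right-hand sides of \eqref{rep} with $E=[0,1]$, and
let $\cG:=\bigcup_{\theta>0}\cG_\theta$. We call $\tau((0,1])$ the \emph{mass} of
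a function in $\cG$. An atom at $0$ does not affect \eqref{rep}, so $\cG_\theta$
consists of the members of $\cG$ of mass at most $\theta$.

Lower parameters of hypergeometric series are always different from
$0,-1,-2,\dots$. A series is \emph{reduced} if no upper parameter equals a lower
one. An inequality between complex parameters includes the assertion that they
are real. For $0<a_1\le a_2\le a_3$ and $b_1,b_2>0$ put
$\sigma:=b_1+b_2-a_1-a_2-a_3$ and
\begin{equation}\label{defS}
S(a;b_1,b_2):=\sum_{n\ge0}
\frac{(b_1-a_3)_n\,(b_2-a_3)_n\,(\sigma)_n}
{n!\,\Gamma(\sigma+a_1+n)\,\Gamma(\sigma+a_2+n)}\,.
\end{equation}
The terms are $O(n^{-1-a_3})$, locally uniformly in the parameters. For
$\sigma>0$ Thomae's transformation reads
\begin{equation}\label{thomae}
{}_3F_2(a_1,a_2,a_3;b_1,b_2;1)
=\frac{\Gamma(b_1)\Gamma(b_2)\Gamma(\sigma)}{\Gamma(a_3)}\,S(a;b_1,b_2).
\end{equation}

\begin{theorem}\label{th4}
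Let $\Phi={}_3F_2(a_1,a_2,a_3;b_1,b_2;\,\cdot\,)$ be reduced and non-constant,
with complex $a_i$ and real $b_1\le b_2$. Then $\Phi\in\cG_\theta$ if and only
if, after a permutation of the $a_i$,
\begin{gather}
0<a_1\le a_2\le a_3,\qquad a_1\le\theta,\qquad a_2<b_1,\label{c1}\\
S(a;b_1,b_2+k)\ge0\quad\text{for all integers $k$ with }0\le k<-\sigma .\label{c2}
\end{gather}
These conditions imply $\sigma\ge-a_1$.
\end{theorem}

For $\theta=1$ this decides when $z\Phi(z)$ is universally starlike. We do not
obtain a classification of the series ${}_{p+1}F_p$ with $p\ge3$. The case $p=2$
is the one needed for Ruscheweyh's question.

\begin{theorem}\label{th5}
Let $f(z)=z\,{}_2F_1(a,b;c;z)$, where $a,b,c\in\C$ and $ab\neq0$.

{\bf 1.} Suppose that the lists $(a,b,\theta)$ and $(1,c)$ have no common entry,
and put $\sigma=c+1-a-b-\theta$. Then $f\in\cR^u_\alpha$ if and only if
$a,b,c>0$, at least two of $a,b,\theta$ are less than $\min\{1,c\}$, and
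\[
\text{either}\quad\sigma\ge0,\qquad\text{or}\quad-1<\sigma<0\ \text{ and }\ S\ge0 .
\]
Here $S$ is the sum \eqref{defS} for the two lists arranged in increasing order.

{\bf 2.} Otherwise delete one common entry, and let $(a',b')$ and $(c')$ be what
remains. Then $f\in\cR^u_\alpha$ if and only if, up to interchanging $a'$ and
$b'$, we have $0<a'\le\theta$ and either $b'=c'$ or $a'\le b'<c'$.

{\bf 3.} The function $f$ is universally convex if and only if $f(z)=z/(1-z)$ or,
up to interchanging $a$ and $b$, one of the following holds:
\begin{itemize}
\item[(i)] $0<a\le1$, \ $0<b\le1$ \ and \ $c\ge1+a+b-ab$;
\item[(ii)] $b=1$, \ $0<a\le c$ \ and \ $c\ge2$.
\end{itemize}
\end{theorem}

For $\alpha=1/2$ item 2 is the theorem of Sugawa and Wang \cite{SW}.

\section{Preliminary Results}

\subsection{Two cones of sequences}

For $E=\T$ or $E=[0,1]$ let $\cC_E$ be the closure, under termwise convergence,
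of the convex cone of sequences
\begin{equation}\label{fin}
\lambda_n=\int_E(1-\zeta^n)\,d\rho(\zeta),\quad n\ge1,\qquad \rho(E)<+\infty .
\end{equation}

\begin{lemma}\label{l1}
Let $H(z)=\sum_{n\ge1}\lambda_nz^n/n$. Then $(\lambda_n)\in\cC_\T$ if and only if
$H$ converges in $\D$ and satisfies \eqref{gen}, and
$(\lambda_n)\in\cC_{[0,1]}$ if and only if \eqref{genu} holds.
\end{lemma}

\begin{proof}
Each of \eqref{gen} and \eqref{genu} defines a convex cone that is closed under
termwise limits. For $\lambda_n=1-\zeta^n$ we have
\[
(1-z)H'(z)=\frac{1-\zeta}{1-\zeta z}\,.
\]
The second assertion follows, because finitely supported measures on $[0,1)$ are
weakly dense among the finite measures on $[0,1]$. If $\zeta\in\T$, then
\[
(1-z)^2H'(z)=(1-\RE\zeta)\,\frac{1+\zeta z}{1-\zeta z}-i\IM\zeta ,
\]
which has non-negative real part. Divide by $|\IM\zeta|$ and let $\zeta\to1$ from
either side. We see that the closed cone generated by these functions contains
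$\pm i$. It therefore contains $(1+\zeta z)/(1-\zeta z)$ for all
$\zeta\in\T\setminus\{1\}$. By the Herglotz formula it contains every holomorphic
function in $\D$ with non-negative real part.
\end{proof}

\subsection{The classes $\cD_\theta$}

The second item of the next lemma, and its derivation from Theorem~A, are due to
P.~Mergny \cite{M}. We include the short proof.

\begin{lemma}\label{l2}
{\bf 1.} The class $\cD_\theta$ is closed under weak limits and under non-constant
affine maps. If $\mu\in\cD_\theta$, there is a measure $\tau$ with
$\tau(\R)=\theta$ and
\begin{equation}\label{tau}
\frac{C_\mu'(z)}{C_\mu(z)}=\int_\R\frac{d\tau(t)}{t-z}\,.
\end{equation}

{\bf 2.} Let $\cD_\theta^0\subset\cD_\theta$ be the weak closure of the set of
compactly supported members of $\cD_\theta$. Then $\cD_\theta^0$ is closed under
convolution.
\end{lemma}

\begin{proof}
Weak convergence of $\mu$ gives locally uniform convergence of $C_\mu$. Since
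$(-iy)^\theta C_\mu(iy)\to1$ as $y\to+\infty$, no $C_\mu$ vanishes identically, and
Hurwitz's theorem shows that $\cD_\theta$ is closed. Invariance under increasing
affine maps is clear. The reflection $x\mapsto-x$ replaces $C_\mu(z)$ by a constant
multiple of $\overline{C_\mu(-\bar z)}$, which again lies in $\cQ$. Formula
\eqref{tau} holds because $C_\mu'/C_\mu$ is a Pick function and
$-iy\,C_\mu'(iy)/C_\mu(iy)\to\theta$.

Now let $\mu$ be supported in $[0,1]$, and put $f(z)=z\int(1-xz)^{-1}d\mu(x)$.
Then $C_\mu(z)=(-z)^{-\theta}G_f(1/z)$. Moreover $C_\mu'/C_\mu$ is holomorphic and
real on $\R\setminus[0,1]$, so a measure $\tau$ satisfying \eqref{tau} is
supported in $[0,1]$. Comparing \eqref{tau} with \eqref{rep}, we find that
$\mu\in\cD_\theta$ if and only if $f\in\cR^u_\alpha$.

By Theorem~A, the product of two independent $[0,1]$-valued random variables with
laws in $\cD_\theta$ thus has its law in $\cD_\theta$. Let $X,Y\ge0$ be bounded
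and independent, with laws in $\cD_\theta$. For small $\varepsilon>0$ the law of
\[
\varepsilon^{-1}\big(1-(1-\varepsilon X)(1-\varepsilon Y)\big)=X+Y-\varepsilon XY
\]
is then in $\cD_\theta$, and hence so is the law of $X+Y$. Translations and weak
limits complete the proof.
\end{proof}

\subsection{Parameters of hypergeometric functions in $\cG$}

Theorem~A with $\theta=b$, applied with the factor $g$ for which
$G_g(z)=(1-z)^{-a}$, gives
\begin{equation}\label{mult}
\sum_{n\ge0} c_nz^n\in\cG_b,\quad 0<a\le b\quad\Longrightarrow\quad
\sum_{n\ge0}\frac{(a)_n}{(b)_n}\,c_nz^n\in\cG_b .
\end{equation}

\begin{lemma}\label{l3}
Let $p\in\{1,2\}$, and let $\Phi={}_{p+1}F_p(a;b;\,\cdot\,)\in\cG$ be reduced and
non-constant, with real $b_j$. Then all $a_i$ are positive. If they are listed in
increasing order, the mass of $\Phi$ equals $a_1$, and
\[
a_2<\min_j b_j,\qquad \sum_{i\ge2}a_i\le\sum_jb_j .
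\]
\end{lemma}

\begin{proof}
All Taylor coefficients of $\Phi$ are positive, so no $a_i$ is a non-positive
integer. Let $\kappa>0$ be the mass of $\Phi$. By item 2 of Theorem~A,
$\Phi(z)=\mathbb E(1-zX)^{-\kappa}$ for a random variable $X$ with values in
$[0,1]$. Put
\[
M(s):=\prod_i\frac{\Gamma(a_i+s)}{\Gamma(a_i)}\prod_j\frac{\Gamma(b_j)}{\Gamma(b_j+s)}\,.
\]
The functions $\mathbb EX^s$ and $M(s)\Gamma(\kappa)/\Gamma(\kappa+s)$ are
holomorphic and of polynomial growth in some right half-plane, and they agree at
the integers in it. By Carlson's theorem they coincide there. Let $Y$ be the
product of $X$ and an independent gamma variable of shape $\kappa$. Then
$\Phi(-x)=\mathbb Ee^{-xY}$ for $x>0$, and $\mathbb EY^s=M(s)$ for large $\RE s$.

Let $-r_0\le0$ be the abscissa of convergence of $\mathbb E[Y^s;Y>0]$. If it is
finite, it is a singular point by Landau's theorem \cite[Ch.~II, \S5]{W}, hence a
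pole of $M$. Since $M(0)=1$, we get $r_0>0$, and $Y>0$ almost surely.

Let $r$ be the least real part of all the parameters $a_i,b_j$. There is no pole
of $M$ in $\RE s>-r$, so $r_0\ge r$. A parameter with real part $r$ gives a pole
of $M$ on the line $\RE s=-r$ if it is an $a_i$, and a real zero if it is a $b_j$.
No other gamma factor cancels it, because $\Phi$ is reduced and $r$ is minimal.
But $\mathbb EY^s$ has neither poles nor real zeros in $\RE s>-r_0$. Hence $r_0=r$,
and $-r$ is a pole. So some upper parameter, say $a_1$, equals $r>0$, and all
$b_j>r$.

For $s>0$ we have $\int_0^\infty x^{s-1}\Phi(-x)\,dx=\Gamma(s)\,\mathbb EY^{-s}$.
On the other hand \eqref{rep} gives $\log\Phi(-x)/\log x\to-\kappa$ as
$x\to+\infty$. Therefore $\kappa=a_1$.

It follows that $\mathbb EX^s$ is the quotient $M(s)$ with the factor belonging to
$a_1$ removed. The argument used for $Y$ now applies to $X$. It shows that the
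least real part of the remaining parameters is attained by a real upper parameter
$a_2$, and that all $b_j>a_2$. If $p=2$, then $a_3$ is real because $\Phi'(0)$ is
real. The last inequality follows from $\mathbb EX^n\le1$ and Stirling's formula.
\end{proof}

\subsection{A Wronskian on the cut}

Let $0<a_1\le a_2\le a_3$ and $b_1,b_2>0$, and write $\delta:=z\,d/dz$. For
$k=0,1,2,\dots$ put $\Phi_k:={}_3F_2(a_1,a_2,a_3;b_1,b_2+k;\,\cdot\,)$ and
\[
V_k(x):=x^{b_1-1}(x-1)^{1-\sigma-k}\,
\IM\Big[\,\overline{\Phi_k(x+i0)}\;\delta\Phi_k(x+i0)\Big],\qquad x>1 .
\]
The functions $V_k$ are real-analytic. Where $\Phi_k(x+i0)\ne0$, the sign of $V_k$
is that of the derivative of $\arg\Phi_k(x+i0)$. For the Gauss function the
corresponding expression is constant, by Abel's classical formula. For ${}_3F_2$
this is replaced by a recurrence.

\begin{lemma}\label{l4}
{\bf 1.} With $b:=b_2+k$ we have
\begin{equation}\label{rec}
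b^2\,V_k'(x)=(a_1-b)(a_2-b)(a_3-b)\,V_{k+1}(x),\qquad x>1 .
\end{equation}

{\bf 2.} The limit $V_k(1+0)$ exists and is a positive multiple of
$S(a;b_1,b_2+k)$.
\end{lemma}

\begin{proof}
{\bf 1.} Put $u(x):=x^b\Phi_{k+1}(x+i0)$ and $\Pi:=\prod_i(a_i-b)$. Comparing
coefficients gives $(\delta+b)\Phi_{k+1}=b\,\Phi_k$, so
$\delta u=b\,x^b\Phi_k(x+i0)$. The hypergeometric equation for $\Phi_{k+1}$ becomes
\[
\delta(\delta-b)(\delta+b_1-1-b)\,u=x\prod_i(\delta+a_i-b)\,u .
\]
We write it as
\[
(1-x)\,\delta^3u+p(x)\,\delta^2u+q(x)\,\delta u=x\,\Pi\,u ,
\]
where $p$ and $q$ are real polynomials of degree at most one,
$p(0)=b_1-1-2b$ and $p(1)=\sigma+k-1$. Multiply by $\overline{\delta u}$ and take
imaginary parts. For $w_1:=\IM(\bar u\,\delta u)$ and
$w_2:=\IM(\overline{\delta u}\,\delta^2u)$ we obtain
\[
x(x-1)\,w_2'-p\,w_2=x\,\Pi\,w_1 .
\]
Equivalently,
\[
\big(x^{p(0)}(x-1)^{-p(1)}w_2\big)'=\Pi\,x^{p(0)}(x-1)^{-p(1)-1}w_1 ,
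\]
and this is \eqref{rec}.

{\bf 2.} It is enough to treat $k=0$. Let $\Phi^\pm(x):=\Phi_0(x\pm i0)$. The
imaginary part in the definition of $V_0$ equals
\[
W:=\frac1{2i}\big(\Phi^-\,\delta\Phi^+-\Phi^+\,\delta\Phi^-\big).
\]
Suppose first that $\sigma$ is not an integer. By \cite{B},
$\Phi_0(z)=A(z)+(1-z)^\sigma B(z)$, where $A$ and $B$ are holomorphic in
$|z-1|<1$, $A(1)$ is the right-hand side of \eqref{thomae}, and
\[
B(1)=\frac{\Gamma(b_1)\Gamma(b_2)\Gamma(-\sigma)}{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)}\,.
\]
With $U:=(x-1)^\sigma B$ we have $\Phi^\pm=A+e^{\mp i\pi\sigma}U$, and so
$W=-\sin(\pi\sigma)(A\,\delta U-U\,\delta A)$. Hence $V_0$ extends holomorphically
to $|z-1|<1$, and
\begin{equation}\label{V1}
V_0(1)=-\sigma\sin(\pi\sigma)A(1)B(1)
=\frac{\pi\,\Gamma(b_1)^2\,\Gamma(b_2)^2}{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)^2}\,
S(a;b_1,b_2).
\end{equation}

If $\sigma$ is an integer, replace $b_2$ by $b_2+\varepsilon$ and let
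$\varepsilon\downarrow0$. The analytic continuations of $\Phi^\pm$ along the circle
$|z-1|=1/2$ solve a differential equation that is regular there, and they depend
continuously on $\varepsilon$. So the functions $V_0$ converge uniformly on this
circle, and by the maximum principle also inside it. Thus $V_0(1+0)$ exists and
equals the last expression in \eqref{V1} in this case too.
\end{proof}

\section{Proofs of the main assertions}

\subsection{Proof of Theorem~\ref{th1}}

We differentiate at the identity, as in Schoenberg's theorem on semigroups of
positive definite functions \cite{Sch}. Let $\cR$ stand for $\cR_\alpha$ if $E=\T$
and for $\cR^u_\alpha$ if $E=[0,1]$. By Lemma~\ref{l1} we must show that
$f_s\in\cR$ for all $s>0$ if and only if $(\lambda_n)\in\cC_E$.

For $g=\sum m_nz^{n+1}$ write $\log G_g=\sum_{n\ge1}p_nz^n/n$. Then $g\in\cR$ means
that $p_n=\int_E\zeta^n\,d\tau$ for all $n\ge1$, with $\tau(E)=\theta$. If $g$
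depends on a parameter $\varepsilon\to0$, then
\begin{equation}\label{lin}
m_n=1-\varepsilon\psi_n+O(\varepsilon^2)\ \ \forall n
\quad\Longleftrightarrow\quad
p_n=\theta-\varepsilon\lambda_n+O(\varepsilon^2)\ \ \forall n .
\end{equation}
Indeed, both sides say that
$G_g=(1-z)^{-\theta}\big(1-\varepsilon H+O(\varepsilon^2)\big)$ coefficientwise.

\subsubsection{Necessity}
Let $\tau_s$ be the measure belonging to $f_s$. By \eqref{lin},
\[
\lambda_n=\lim_{s\downarrow0}\frac1s\int_E(1-\zeta^n)\,d\tau_s(\zeta),
\]
so $(\lambda_n)\in\cC_E$.

\subsubsection{Sufficiency}
The map $(\psi_n)\mapsto(\lambda_n)$ is linear, triangular and invertible, and
$\cR$ is closed. We may therefore assume that $(\lambda_n)$ has the form
\eqref{fin}. For small $\varepsilon>0$ let $\tau$ be the sum of $\varepsilon\rho$
and an atom of size $\theta-\varepsilon\rho(E)$ at the point $1$. It defines a
function $g_\varepsilon\in\cR$ with $p_n=\theta-\varepsilon\lambda_n$.

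Fix $s>0$ and take $N$ large. The $N$-th Hadamard power of $g_{s/N}$ lies in $\cR$
by Theorem~A. By \eqref{lin} its coefficients are
$\big(1-s\psi_n/N+O(N^{-2})\big)^N$, and these tend to $e^{-s\psi_n}$. Hence
$f_s\in\cR$. \qed

\subsection{Proofs of Theorem~\ref{th2} and Corollary~\ref{cor1}}

\subsubsection{Reduction to a logarithm}
Call $(\psi_n)$ a \emph{generator} if $f_s\in\cR_\alpha$ for all $s>0$. By
Theorem~\ref{th1} the generators form a closed convex cone. It contains
$\psi_n=icn$ for real $c$, because $z/(1-\zeta z)\in\cR_\alpha$ for $\zeta\in\T$.

Let $\varphi\in\cQ$, and put $\chi(w):=-\log\varphi(iw)$ for $\RE w>0$. Then
$\RE\chi'\ge0$. Since $1-\alpha=\theta/2$, item 1 will follow once we show that
\[
\psi_n=\chi(n+\theta/2)-\chi(\theta/2)
\]
is a generator. By the Herglotz formula, $\chi'$ is a locally uniform limit of
finite sums
\[
ic+\sum_j\frac{c_j}{w+\gamma_j},\qquad c\in\R,\quad c_j>0,
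\]
with purely imaginary $\gamma_j$. After a small shift we may take $\RE\gamma_j>0$
instead. So it suffices to treat $\chi(w)=\log(w+\gamma)$ with $\RE\gamma>0$. In
this case
\[
\psi_n=\int_0^\infty(1-e^{-nx})\,e^{-(\gamma+\theta/2)x}\,\frac{dx}x ,
\]
and \eqref{defH} gives
\begin{align}
H(z)&=\int_0^\infty\bigg[1-\frac{(1-z)^\theta}{(1-e^{-x}z)^\theta}\bigg]
e^{-(\gamma+\theta/2)x}\,\frac{dx}x ,\label{Hint}\\
(1-z)^2H'(z)&=\theta\int_0^\infty\frac{(1-z)^{\theta+1}}{(1-e^{-x}z)^{\theta+1}}\,
(1-e^{-x})\,e^{-(\gamma+\theta/2)x}\,\frac{dx}x .\label{Pint}
\end{align}
Both integrals are holomorphic in $\Lambda$. Since $|1-z|\le2|1-e^{-x}z|$ for
$|z|\le1$, the function \eqref{Pint} is bounded in $\D$. It is therefore enough to
verify \eqref{gen} at the points $z=e^{i\vartheta}$, $0<\vartheta<2\pi$. There
$(1-z)^2=-|1-z|^2z$, so that
\begin{equation}\label{bd}
\RE\big[(1-z)^2H'(z)\big]=-|1-z|^2\,\frac{d}{d\vartheta}\IM H(e^{i\vartheta}).
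\end{equation}

\subsubsection{Boundary values of $H$}
We use Barnes's integral
\[
(1-z)^{-\theta}=\frac1{2\pi\Gamma(\theta)}\int_\R
\big|\Gamma(\theta/2+it)\big|^2(-z)^{it-\theta/2}\,dt,\qquad|\arg(-z)|<\pi .
\]
Apply it at the point $e^{-x}e^{i\vartheta}$, $x\ge0$, and note that
$1-e^{i\vartheta}=2\sin(\vartheta/2)\,e^{i(\vartheta-\pi)/2}$. The result is
\begin{equation}\label{meix}
e^{-\theta x/2}\,\frac{(1-e^{i\vartheta})^\theta}{(1-e^{-x}e^{i\vartheta})^\theta}
=\int_\R e^{-itx}\,dP_\vartheta(t),
\end{equation}
where
\[
dP_\vartheta(t):=\frac{(2\sin(\vartheta/2))^\theta}{2\pi\Gamma(\theta)}\,
e^{(\pi-\vartheta)t}\,\big|\Gamma(\theta/2+it)\big|^2\,dt
\]
is the Meixner--Pollaczek weight. It decays exponentially, and the case $x=0$ of
\eqref{meix} shows that it is a probability measure.

Insert \eqref{meix} into \eqref{Hint}. Since
$|e^{-\theta x/2}-e^{-itx}|\le(\theta/2+|t|)x$, Fubini's theorem applies and yields
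\begin{equation}\label{key}
H(e^{i\vartheta})=\int_\R\log(\gamma+it)\,dP_\vartheta(t)-\log(\gamma+\theta/2).
\end{equation}
The function $A(t):=\arg(\gamma+it)$ is bounded and increasing. The density of
$P_\vartheta$ is a fixed function times $e^{-\vartheta t}$, normalized to have
integral one. Differentiating \eqref{key} therefore gives
\[
\frac d{d\vartheta}\IM H(e^{i\vartheta})
=-\frac12\iint_{\R^2}(t-t')\big(A(t)-A(t')\big)\,dP_\vartheta(t)\,dP_\vartheta(t')\le0 .
\]
By \eqref{bd} condition \eqref{gen} holds, and Theorem~\ref{th1} shows that
$(\psi_n)$ is a generator. This proves item 1.

\subsubsection{Proof of item 2}
If $\varphi\in\cQ$, then $\varphi(w+h\,\cdot\,)\in\cQ$, and item 1 applies.
Conversely, \eqref{rep} gives $|m_1|\le1$ for every member of $\cR_\alpha$. So the
hypothesis implies
\[
\big|\varphi\big(w+ih(2-\alpha)\big)\big|\le\big|\varphi\big(w+ih(1-\alpha)\big)\big| .
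\]
Take logarithms, divide by $h$ and let $h\downarrow0$. We get
$\RE\big(i\varphi'(w)/\varphi(w)\big)\le0$, that is, $\varphi\in\cQ$. \qed

\subsubsection{Proof of Corollary~\ref{cor1}}
The functions $\chi(w)=s\log(w+\gamma)$ and $\chi(w)=sw^\beta$ satisfy
$\RE\chi'\ge0$ for $\RE w>0$. So item 1 is Theorem~\ref{th2} with $\alpha=0$ and
$\varphi(iw)=e^{-\chi(w)}$.

For item 2 take $\theta=2$ and $\psi_n=\log(n+1+\gamma)-\log(1+\gamma)$. Put
$g_0:=0$ and $g_n:=n\log(n+\gamma)$ for $n\ge1$. Then
\[
\lambda_n=n(g_{n+1}-2g_n+g_{n-1})=1+O(n^{-2}),
\]
and
\[
\sum_{n=1}^N\lambda_n=Ng_{N+1}-(N+1)g_N=N+\tfrac12-\gamma+o(1).
\]
Hence $zH'(z)-z/(1-z)$ is continuous in $\overline\D$ and equals $1/2-\gamma$ at
$z=1$. As $z\to1$ along $\T$, the real part of $zH'(z)$ therefore tends to
$-\RE\gamma>0$. Since $(1-z)^2=-|1-z|^2z$ on $\T$, condition \eqref{gen} fails.
\qed

\subsection{Proof of Theorem~\ref{th3}}

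Write $\int e^{-i\xi x}d\mu_s(x)=e^{s\Psi(\xi)}$, and put
\[
\Psi_r(\xi):=\int(e^{-i\xi x}-1)\,d\nu_r(x),\qquad
\Psi_r^\circ(\xi):=\Psi_r(\xi)+i\xi\int\frac{x\,d\nu_r(x)}{1+x^2}\,.
\]
The integral $\int\min\{1,x^2\}\,d\nu_r$ lies between two positive multiples of
$\log(1+r^2)$, with constants depending only on $\theta$. Hence \eqref{levy}
defines a L\'evy measure exactly when
\begin{equation}\label{logm}
\int\log(1+r^2)\,d\rho(r)<+\infty ,
\end{equation}
and $|\Psi_r^\circ(\xi)|\le{\rm const}\cdot(1+\xi^2)\log(1+r^2)$.

For $0<\varepsilon<\theta$ let $\beta_{r,\varepsilon}$ be the image of the beta law
with parameters $(\varepsilon,\theta-\varepsilon)$ under $x\mapsto rx$. By Euler's
integral,
\begin{equation}\label{beta}
C_{\beta_{r,\varepsilon}}(z)=(-z)^{\varepsilon-\theta}(r-z)^{-\varepsilon},
\end{equation}
so $\beta_{r,\varepsilon}\in\cD^0_\theta$. As $\varepsilon\downarrow0$, its density
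divided by $\varepsilon$ tends to that of $\nu_r$, and its Fourier transform is
$1+\varepsilon\Psi_r(\xi)+o(\varepsilon)$.

\subsubsection{Sufficiency}
Consider the exponents $\Psi$ for which all $\mu_s$ lie in $\cD_\theta^0$. By
Lemma~\ref{l2} they form a convex cone, closed under pointwise convergence to an
exponent. The cone contains $\pm i\xi$. It contains $\Psi_r$, because the $N$-th
convolution power of $\beta_{r,s/N}$ has Fourier transform tending to
$e^{s\Psi_r}$. It contains $-\xi^2$, because
\[
r^{-2}\big(\Psi_r(\xi)+i\xi r/\theta\big)\to-\frac{\xi^2}{2\theta(\theta+1)},
\qquad r\to0 .
\]
As $\Psi_r^\circ$ is continuous in $r$, the cone also contains
$\int\Psi^\circ_r\,d\rho(r)$ whenever \eqref{logm} holds. By the
L\'evy--Khintchine formula it contains every exponent whose L\'evy measure is of
the form \eqref{levy}.

\subsubsection{Necessity}
For a continuous function $\Psi$ of polynomial growth put
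\[
K_\Psi(z):=\frac{(-iz)^\theta}{\Gamma(\theta)}
\int_0^\infty\xi^{\theta-1}e^{i\xi z}\,\Psi(\xi)\,d\xi,\qquad z\in\HH .
\]
This transform determines $\Psi$ on $[0,+\infty)$, and $K_\Psi(iy)\to\Psi(0)$ as
$y\to+\infty$. It sends $e^{-i\xi x}$ to $(-z)^\theta(x-z)^{-\theta}$, and
\begin{equation}\label{Ks}
K_{-i\xi}=\frac\theta z\,,\qquad K_{-\xi^2}=\frac{\theta(\theta+1)}{z^2}\,,\qquad
K_{\Psi_r}=-\log\Big(1-\frac rz\Big).
\end{equation}
The last formula follows by differentiating \eqref{beta} at $\varepsilon=0$.

Suppose that all $\mu_s$ lie in $\cD_\theta$, and write $K:=K_\Psi$. Since
$|e^{s\Psi}-1|\le s|\Psi|$, dominated convergence gives
$(-z)^\theta C_{\mu_s}(z)=1+sK(z)+o(s)$ locally uniformly in $\HH$. Take
logarithmic derivatives and use \eqref{tau}:
\[
z^2K'(z)=\lim_{s\downarrow0}\frac1s\int_\R\frac{tz}{t-z}\,d\tau_s(t).
\]
Each $tz/(t-z)$ is a Pick function, and hence so is $z^2K'$. Thus there are
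$B\ge0$ and a measure $\omega$ such that
\[
\IM\big[z^2K'(z)\big]=B\IM z+\int_\R\IM\frac1{t-z}\,d\omega(t).
\]
In particular,
\[
\frac d{dy}\RE K(iy)=\frac By+\int_\R\frac{d\omega(t)}{y\,(t^2+y^2)}\,.
\]
Since $K(iy)\to0$, the right-hand side is integrable over $y>1$. This forces
$B=0$, and it shows that $d\rho(r):=r^{-2}d\omega(r)$, $r\ne0$, satisfies
\eqref{logm}. Now define the exponent
\[
\widetilde\Psi(\xi):=-\frac{\omega(\{0\})}{2\theta(\theta+1)}\,\xi^2
+\int\Psi_r^\circ(\xi)\,d\rho(r).
\]
By \eqref{Ks} the functions $z^2K'$ and $z^2K_{\widetilde\Psi}'$ have the same
imaginary part, so they differ by a real constant. Both $K$ and
$K_{\widetilde\Psi}$ vanish at $i\infty$, whence $K-K_{\widetilde\Psi}=c\,\theta/z$
with real $c$. Therefore $\Psi(\xi)=\widetilde\Psi(\xi)-ic\xi$ for $\xi\ge0$, and
by conjugation for all $\xi$. The uniqueness of the L\'evy measure gives
\eqref{levy}.

For $\theta=1$, \eqref{levy} says that $\nu$ has a density $k(x)/|x|$ with $k$
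non-decreasing on $(-\infty,0)$ and non-increasing on $(0,+\infty)$. This is
L\'evy's criterion for self-decomposability \cite[Cor.~15.11]{Sa}. \qed

\subsection{Proof of Theorem~\ref{th4}}

We use the notation of Lemma~\ref{l4} and put $S_k:=S(a;b_1,b_2+k)$.

\subsubsection{Necessity}
Let $\Phi\in\cG_\theta$. Lemma~\ref{l3} gives \eqref{c1} and $\sigma\ge-a_1$. It
also gives $\Phi\in\cG_{a_1}\subset\cG_{b_2+k}$. Multiplying the coefficients by
$(b_2)_n/(b_2+k)_n$, we get $\Phi_k\in\cG$ from \eqref{mult}. So $\Phi_k'/\Phi_k$
is a Pick function, and $V_k\ge0$ on $(1,+\infty)$. By Lemma~\ref{l4}, $S_k\ge0$.

\subsubsection{Sufficiency}
Assume \eqref{c1} and \eqref{c2}. If $\sigma+k>0$, then $S_k>0$ by \eqref{thomae}.
If $\sigma+k=0$ or $b_2+k=a_3$, only the first term of \eqref{defS} survives. It
equals
\[
\frac1{\Gamma(a_1)\Gamma(a_2)}\qquad\text{or}\qquad
\frac1{\Gamma(b_1-a_1)\Gamma(b_1-a_2)}
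\]
respectively, and so $S_k>0$ again. Together with \eqref{c2} this gives
$V_k(1+0)\ge0$ for all $k\ge0$.

No $V_k$ vanishes identically. Indeed, $V_k\equiv0$ would give $S_k=0$, hence
$b_2+k\ne a_3$, and then $V_{k+1}\equiv0$ by \eqref{rec}. Repeating this we would
reach an index with $\sigma+k>0$, where $S_k>0$.

We now prove that $\Phi_k\in\cG$ by descending induction on $k$. Suppose first that
$b_2+k\ge a_3$. Start from $(1-z)^{-a_1}\in\cG_{b_1}$, and apply \eqref{mult} with
the factor $(a_2)_n/(b_1)_n$ and then with $(a_3)_n/(b_2+k)_n$. This gives
$\Phi_k\in\cG$.

Next let $b:=b_2+k<a_3$, and assume $\Phi_{k+1}\in\cG$. Then $V_{k+1}\ge0$, and its
zeros are isolated. Since $a_1,a_2<b<a_3$, the constant on the right of \eqref{rec}
is positive. So $V_k$ is strictly increasing, and $V_k>0$ on $(1,+\infty)$. Thus
$\Phi_k(x+i0)$ has no zeros for $x>1$, and its argument is increasing there.

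It remains to control $\Phi_k$ in $\Lambda$. Let $\tau$ be the measure of
$\Phi_{k+1}$ on $(0,1]$. Its mass is $a_1$ by Lemma~\ref{l3}, which we apply with
$p=1$ if $a_3=b+1$. Hence
\[
\Phi_k=\Phi_{k+1}+\frac{\delta\Phi_{k+1}}b
=\Phi_{k+1}\cdot\bigg(1-\frac{a_1}b+\frac1b\int_{(0,1]}\frac{d\tau(t)}{1-tz}\bigg).
\]
The second factor is a non-constant Pick function, positive on $(-\infty,1)$. So
$\Phi_k$ is zero-free in $\Lambda$ and positive on $(-\infty,1)$, and
$0\le\arg\Phi_k\le\pi(a_1+1)$ in $\HH$.

Consequently $\Phi_k^{1/(a_1+1)}$ is a Pick function that is holomorphic in
$\Lambda$, equals $1$ at the origin, and has non-decreasing boundary argument. By
\cite[Th.~2.6, Cor.~2.3]{BRS} it belongs to $\cG_1$. Thus $\Phi_k\in\cG$, which
completes the induction. Finally, the mass of $\Phi=\Phi_0$ is $a_1\le\theta$, so
$\Phi\in\cG_\theta$. \qed

\subsection{Proof of Theorem~\ref{th5}}

We have $G_f={}_3F_2(a,b,\theta;1,c;\,\cdot\,)$, which is non-constant, and
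$f\in\cR^u_\alpha$ means $G_f\in\cG_\theta$.

Suppose that $G_f=\sum c_nz^n$ lies in $\cG$, and cancel all common entries of the
two lists. All $c_n$ are positive. The quotient $(n+1)c_{n+1}/c_n$ is then a real
rational function of $n$, written in lowest terms, whose poles lie among $-1$ and
$-c$. So $c$ is real unless it has been cancelled. In items 1 and 2 we may
therefore assume that the reduced series has real lower parameters.

\subsubsection{Proof of item 1}
Apply Theorem~\ref{th4}. The condition $a_1\le\theta$ is automatic, since $\theta$
is an upper parameter. The condition $a_2<b_1$ says that two of $a,b,\theta$ are
less than $\min\{1,c\}$. It implies $a_1<1$, so $\sigma>-1$ is necessary. For such
$\sigma$, condition \eqref{c2} is empty if $\sigma\ge0$ and reduces to $S\ge0$
otherwise.

\subsubsection{Proof of item 2}
Now $G_f={}_2F_1(a',b';c';\,\cdot\,)$. If $b'=c'$, this is $(1-z)^{-a'}$, which lies
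in $\cG_\theta$ exactly when $0<a'\le\theta$. The case $a'=c'$ is symmetric. If the
series is reduced, the stated conditions are necessary by Lemma~\ref{l3}.
Conversely, they give $G_f\in\cG_{c'}$ by \eqref{mult}, and by Lemma~\ref{l3} the
mass of $G_f$ is $a'\le\theta$.

\subsubsection{Proof of item 3}
Let $\theta=2$. In the situation of item 1 we must have $0<a,b<\min\{1,c\}$. Then
$a_3=2$ and $\sigma=c-1-a-b$. The sum \eqref{defS} terminates after two terms:
\[
S=\frac{(\sigma+a)(\sigma+b)-(c-2)\sigma}{\Gamma(\sigma+a+1)\Gamma(\sigma+b+1)}
=\frac{\sigma+ab}{\Gamma(c-a)\Gamma(c-b)}\,.
\]
Since $0<ab<1$, the criterion of item 1 becomes $0<a,b<1$ and $c\ge1+a+b-ab$.

In the situation of item 2 there are three cases, up to interchanging $a$ and $b$.
\begin{itemize}
\item If $b=1$, the remaining lists are $(a,2)$ and $(c)$. The criterion holds
exactly when $a=c$, which means $f(z)=z/(1-z)$, or when (ii) holds.
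\item If $a,b\ne1$ and $c=2$, they are $(a,b)$ and $(1)$. The criterion is
$0<a,b<1$, and then $1+a+b-ab<2=c$.
\item If $a,b\neq1$ and $b=c$, they are $(a,2)$ and $(1)$. The criterion fails, and
so do (i) and (ii).
\end{itemize}
Condition (i) with $b=1$ is contained in (ii). Collecting the cases, we obtain
item 3. \qed

\begin{thebibliography}{99}

\bibitem{BRS15} A. Bakan, St. Ruscheweyh and L. Salinas, \emph{Universal convexity
and universal starlikeness of polylogarithms}, Proc. Amer. Math. Soc. \textbf{143}
(2015), 717--729.

\bibitem{BRS} A. Bakan, St. Ruscheweyh and L. Salinas, \emph{Universally starlike
and Pick functions}, J. Anal. Math. \textbf{142} (2020). Numbering follows the
arXiv version of April 2018.

\bibitem{B} W. B\"uhring, \emph{The behavior at unit argument of the hypergeometric
function ${}_3F_2$}, SIAM J. Math. Anal. \textbf{18} (1987), 1227--1234.

\bibitem{FHS} U. Franz, T. Hasebe and S. Schlei{\ss}inger, \emph{Monotone increment
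processes, classical Markov processes, and Loewner chains}, arXiv:1811.02873.

\bibitem{Gr} B. Grigelionis, \emph{Extended Thorin classes and stochastic
integrals}, Lithuanian Math. J. \textbf{47} (2007).

\bibitem{L} J. L. Lewis, \emph{Convexity of a certain series}, J. London Math. Soc.
(2) \textbf{27} (1983), 435--446.

\bibitem{LR} A. Lijoi and E. Regazzini, \emph{Means of a Dirichlet process and
multiple hypergeometric functions}, Ann. Probab. \textbf{32} (2004), 1469--1495.

\bibitem{M} P. Mergny, \emph{Stability of the Markov--Krein transform under
classical convolutions}, arXiv:2610.18436.

\bibitem{R75} St. Ruscheweyh, \emph{New criteria for univalent functions}, Proc.
Amer. Math. Soc. \textbf{49} (1975), 109--115.

\bibitem{Rbook} St. Ruscheweyh, \emph{Convolutions in Geometric Function Theory},
Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Rtalk} St. Ruscheweyh, \emph{Universal convex multipliers}, lecture
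abstract, \url{https://www.math.sci.hiroshima-u.ac.jp/ca/Hiroshima/convex.pdf}.

\bibitem{RS} St. Ruscheweyh and L. Salinas, \emph{Universally prestarlike functions
as convolution multipliers}, Math. Z. \textbf{263} (2009), 607--617.

\bibitem{RSS} St. Ruscheweyh, L. Salinas and T. Sugawa, \emph{Completely monotone
sequences and universally prestarlike functions}, Israel J. Math. \textbf{171}
(2009), 285--304.

\bibitem{RSh} St. Ruscheweyh and T. Sheil-Small, \emph{Hadamard products of
schlicht functions and the P\'olya--Schoenberg conjecture}, Comment. Math. Helv.
\textbf{48} (1973), 119--135.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{Sch} I. J. Schoenberg, \emph{Metric spaces and positive definite
functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{SW} T. Sugawa and L.-M. Wang, \emph{Hausdorff moment sequences and
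hypergeometric functions}, arXiv:2411.04345.

\bibitem{SWW} T. Sugawa, L.-M. Wang and C. Wu, \emph{Universal convexity and range
problems of shifted hypergeometric functions}, arXiv:2309.02934.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press,
1941.

\end{thebibliography}

\end{document}
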